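\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Comon}{\mathsf{Comon}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{Measuring comodules without local presentability}
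\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In a locally presentable symmetric monoidal closed category, universal
  measuring comodules enrich the global category of modules in that of
  comodules. We prove this theorem, with its tensors, cotensors and monoidal
  structure, under a solution set condition on the tensor product that holds in
  every cowellpowered locally bounded closed category. A second argument proves
  it for suplattices. We also show that the theorem is false for general
  complete and cocomplete symmetric monoidal closed categories, and that neither
  local boundedness nor cowellpoweredness with projective generators is enough
  on its own. In one of the counterexamples all cofree comonoids and all
  universal measuring comonoids exist.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A measuring from an algebra $A$ to an algebra $B$ is a family of algebra
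morphisms parametrised by a coalgebra. Over a field, Sweedler~\cite{Sweedler}
constructed a universal one, with parameter coalgebra $P(A,B)$, and
Batchelor~\cite{Batchelor} constructed its counterpart $Q(M,N)$ for a pair of
modules. Measuring coalgebras over commutative rings go back to
Barr~\cite{BarrCoalg}.

Hyland, L\'opez Franco and Vasilakopoulou carried these constructions over to
monoidal categories \cite{HLV1,HLV2}. The main theorem of the second paper,
\cite[Thm.~6.2]{HLV2}, concerns a locally presentable symmetric monoidal closed
category $\ca V$. It says that the comodules $Q(M,N)$ make the global category of
modules a tensored and cotensored symmetric monoidal category enriched in the
global category of comodules. Aravantinos-Sotiropoulos and
Vasilakopoulou~\cite{ASV} have extended the enrichment to braided monoidal double
categories. For monoids there are also versions in duoidal categories~\cite{LV}
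and in $\infty$-categories~\cite{Peroux}. All of these assume a form of local
presentability, which passes to comonoids as in~\cite{Porst} and makes an adjoint
functor theorem available. Agore, Gordienko and Vercruysse~\cite{AGV} do without
it, and without closedness. They construct universal measuring comonoids with
prescribed cosupport, but the existence of cofree comonoids is among their
hypotheses.

Local presentability excludes the usual categories of topological algebra and
many of those of homotopy theory. The natural question is whether it can simply
be deleted, so that the theorem holds in every \emph{cosmos}, that is, in every
complete and cocomplete symmetric monoidal closed category. We show that it can
be weakened a great deal, but not deleted.

Our main result, Theorem~\ref{thm:main}, gives the whole conclusion of
\cite[Thm.~6.2]{HLV2} for the cosmoi that we call \emph{tame}. These include
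every locally bounded closed category in the sense of Kelly~\cite[\S6.1]{Kelly}
that is cowellpowered, or has projective generators, relative to its
factorisation system. Among them are all locally presentable cosmoi, as well as
locally convex spaces, Hausdorff topological modules, compactly generated modules
and orthogonal spectra. Only the monoidal structure of the enrichment needs a
symmetry; for the rest a braiding suffices. Theorem~\ref{thm:sup} proves the
same conclusion for suplattices, which are not tame, and so for modules over
quantales.

The obstacle is that the tensor product need not preserve monomorphisms. The
comultiplication of a comonoid may then lift to a small subobject without
remaining coassociative, and there is no evident generating set of comonoids. We
do not look for one. We label each generalised element of a comodule by a tree
that records its iterated coactions, and identify elements with the same label.
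Only quotients are formed, and these inherit coassociativity. The use of trees
and quotients comes from the final coalgebra theorems for set functors
\cite{AczelMendler,BarrTerminal,GummSchroeder}. Our contribution is a form of the
argument that needs neither projective generators nor preservation of
monomorphisms.

Two counterexamples mark the limits of the theorem. The first
(Theorem~\ref{thm:variety}) is a cosmos, monadic over $\Set\times\Set$, in which
some $P(A,B)$ does not exist. The second (Theorem~\ref{thm:bands}) is a locally
bounded cosmos in which cofree comonoids and all $P(A,B)$ exist, but some
$Q(M,N)$ does not. In particular \cite[Lemma~5.4]{HLV2}, which obtains $P$ from
$Q$, has no converse. We do not give an intrinsic necessary and sufficient
condition on $\ca V$, and we do not treat double categories.

Section~\ref{sec:background} fixes the notation for measurings and locally
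bounded categories. Section~\ref{sec:rep} introduces tameness and proves the
representability theorem, from which Section~\ref{sec:enrichment} deduces the
enrichment. Suplattices are the subject of Section~\ref{sec:sup}, and
Section~\ref{sec:counter} contains the counterexamples.

\section{Background}\label{sec:background}

This section collects the definitions and earlier results that we use. Smallness
refers to a fixed universe; ordinals are small and categories are locally small.
A \emph{braided cosmos} is a complete and cocomplete braided monoidal closed
category, with $-\ot X\dashv[X,-]$ and braiding $c$.

\subsection{Measurings}

Let $\ca V$ be a braided cosmos. The objects of the global category $\Mod$ are
right modules $M_A$ over monoids $A$ in $\ca V$. A morphism $M_A\to N_B$ is a
monoid morphism $A\to B$ with a compatible morphism $M\to N$. Dually, $\Comod$
consists of right comodules $X_C$, with coaction $\chi\colon X\to X\ot C$, over
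comonoids $(C,\delta,\varepsilon)$. Both categories are monoidal under the tensor
product of $\ca V$, and symmetric if $\ca V$ is.

A \emph{measuring} from $M_A$ to $N_B$ by $X_C$ is a pair of morphisms
$\psi\colon M\ot X\to N$ and $\phi\colon A\ot C\to B$ such that
\begin{equation}\label{eq:meas}
\begin{aligned}
  \phi(m\ot1)&=m(\phi\ot\phi)(1\ot c_{A,C}\ot1)(1\ot1\ot\delta),
  &\qquad \phi(\eta\ot1)&=\eta\varepsilon,\\
  \psi(\mu\ot1)&=\mu(\psi\ot\phi)(1\ot c_{A,X}\ot1)(1\ot1\ot\chi),
\end{aligned}
\end{equation}
where $m$, $\eta$ and $\mu$ denote multiplications, units and actions. We write
$\Meas(M,X,N)$ for the set of these pairs, and $\Meas(A,C,B)$ for the set of
morphisms $\phi$ satisfying the first line. By definition, $Q(M,N)$ represents
the presheaf $\Meas(M,-,N)$ on $\Comod$, and $P(A,B)$ represents the presheaf
$\Meas(A,-,B)\cong\Mon(A,[-,B])$ on $\Comon$.

The object $[X,N]$ is a module over the convolution monoid $[C,B]$. The following
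facts do not depend on local presentability.

\begin{lem}[{\cite[Lemmas~4.9 and 4.10, Prop.~6.1]{HLV2}}]\label{lem:known}
  \leavevmode
  \begin{enumerate}
  \item Transposition is a natural bijection $\Meas(M,X,N)\cong\Mod(M,[X,N])$.
  \item The canonical isomorphisms $[X\ot Y,N]\cong[X,[Y,N]]$ and $[I,N]\cong N$
    are isomorphisms in $\Mod$.
  \item If $\ca V$ is symmetric, measurings $\psi\colon M\ot X\to N$ and
    $\psi'\colon M'\ot X'\to N'$ give a measuring
    $\psi\bullet\psi'=(\psi\ot\psi')(1\ot c\ot1)$ from $M\ot M'$ to $N\ot N'$ by
    $X\ot X'$.
  \end{enumerate}
\end{lem}

Here and below we omit the monoid component of a construction when it is given by
the same formula as the module component.

\subsection{Locally bounded categories}

Let $\ca G$ be a small family of objects of a cocomplete category. An
\emph{element} of an object $W$ is a morphism $x\colon G_x\to W$ from a specified
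member $G_x$ of $\ca G$. The elements form a small set $\El(W)$, and they induce
a morphism
\[
  \gamma_W\colon\coprod_{x\in\El(W)}G_x\longrightarrow W .
\]
A \emph{cointersection} is a wide pushout of a possibly large family of
epimorphisms with a common domain.

Following \cite[\S6.1]{Kelly}, we call a braided cosmos \emph{locally bounded}
when it has a proper factorisation system $(\ca E,\ca M)$, a small family $\ca G$
and a regular cardinal $\kappa$ with these properties:
\begin{itemize}
\item $\ca E$ admits all cointersections and is stable under each $X\ot-$;
\item every $\gamma_W$ belongs to $\ca E$;
\item each $G\in\ca G$ is \emph{$\kappa$-bounded}: a morphism from $G$ to a
  $\kappa$-filtered union of $\ca M$-subobjects factors through one of them.
\end{itemize}
The notion originates in~\cite{FreydKelly}; see~\cite{LWP} for a recent account
with many examples. It does not imply that $\ca V$ is
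\emph{$\ca E$-cowellpowered}, that is, that each object has only a small set of
$\ca E$-quotients. A locally presentable braided cosmos is locally bounded and
$\ca E$-cowellpowered, with $\ca E$ the strong epimorphisms.

\section{A representability theorem}\label{sec:rep}

We first introduce the condition that replaces local presentability. We then
prove a terminal coalgebra theorem for endofunctors and apply it to presheaves on
$\Comod$.

\subsection{Tame functors}

\begin{defi}
  A \emph{generating system} on a cocomplete category consists of a small family
  $\ca G$ of objects and a class $\ca E$ of epimorphisms that contains every
  $\gamma_W$, is stable under pushout, and admits all cointersections.
\end{defi}

\begin{defi}\label{def:tame}
  A functor $T\colon\ca A\to\ca B$ is \emph{tame at} $G\in\ca B$ if there is a
  small set of \emph{patterns}
  \[
    p=\bigl(U_p\in\ca A,\quad TU_p\xrightarrow{\ e_p\ }K_p\xleftarrow{\ k_p\ }G\bigr),
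    \qquad e_p\text{ an epimorphism},
  \]
  with the following property. For each $g\colon G\to TW$ there are a pattern $p$
  and morphisms $u\colon U_p\to W$ and $h\colon K_p\to TW$ such that
  \begin{equation}\label{eq:pattern}
    he_p=Tu,\qquad hk_p=g .
  \end{equation}
  A braided cosmos is \emph{tame} if it has a generating system for which
  $\ot\colon\ca V\times\ca V\to\ca V$ is tame at every member of $\ca G$.
\end{defi}

When all the $e_p$ are identities, tameness at $G$ is Freyd's solution set
condition at $G$.

\begin{prop}\label{prop:bounded}
  A locally bounded braided cosmos is tame if it is $\ca E$-cowellpowered, or if
  the members of $\ca G$ are projective with respect to $\ca E$.
\end{prop}
\begin{proof}
  The pair $(\ca G,\ca E)$ is a generating system. Let $g\colon G\to X\ot Y$ with
  $G\in\ca G$. For subsets $a\subseteq\El(X)$ and $b\subseteq\El(Y)$ of
  cardinality less than $\kappa$, let $u_a\colon G_a=\coprod_{x\in a}G_x\to X$
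  and $u_b\colon G_b\to Y$ be the induced morphisms. Take the
  $(\ca E,\ca M)$-factorisation $u_a\ot u_b=m_{a,b}e_{a,b}$.

  The $m_{a,b}$ form a $\kappa$-filtered family of subobjects of $X\ot Y$. The
  domain of $\gamma_X\ot\gamma_Y$ is the coproduct of the objects $G_x\ot G_y$,
  so this morphism factors through their union. As it belongs to $\ca E$, the
  union is all of $X\ot Y$. Hence $g=m_{a,b}k$ for some $a$, $b$ and $k$. This is
  \eqref{eq:pattern} for the pattern $((G_a,G_b),e_{a,b},k)$.

  Up to isomorphism, the pairs $(G_a,G_b)$ range over a small set independent of
  $X$ and $Y$. In the cowellpowered case the same is therefore true of the
  patterns. In the projective case $k$ lifts through $e_{a,b}$, so the patterns
  whose epimorphism is an identity suffice.
\end{proof}

Tameness is often easiest to check directly.

\begin{ex}\label{ex:top}
  Consider locally convex spaces, or topological modules over a discrete
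  commutative ring, in either case with or without the Hausdorff axiom. These are
  cosmoi whose tensor product classifies separately continuous bilinear maps and
  whose internal hom carries the topology of pointwise convergence. Modules in
  compactly generated spaces, weak Hausdorff or not, also form a cosmos; there
  the tensor product classifies bilinear maps continuous on the compactly
  generated product.

  In each case $\ca G=\{I\}$ and the surjections form a generating system. Every
  element of $X\ot Y$ is a finite sum of pure tensors, so it comes from an
  element of $I^{n}\ot I^{n}$ for some $n$. All these cosmoi are therefore tame.

  To see that we have left the locally presentable setting, take a vector space
  of dimension greater than an infinite cardinal $\lambda$. Its finest locally
  convex topology differs from the one defined by the seminorms whose kernel has
  codimension at most $\lambda$. The two agree on subspaces of dimension at most
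  $\lambda$. Hence locally convex spaces have no small strong generator.
\end{ex}

\begin{ex}
  For orthogonal spectra, take the free spectra $F_nS^0$ and the levelwise
  surjections. Each point of $X\wedge Y$ lies in the image of
  $x\wedge y\colon F_pS^0\wedge F_qS^0\to X\wedge Y$ for some points $x\in X_p$
  and $y\in Y_q$, so this cosmos is tame. A cartesian closed cosmos with a
  generating system is also tame, the only pattern needed at $G$ being the
  diagonal $G\to G\times G$.
\end{ex}

\subsection{Terminal coalgebras}

Let $T$ be an endofunctor of a cocomplete category $\ca W$, and let $Z\in\ca W$.
A \emph{coalgebra over $Z$} is an object $W$ with morphisms $d\colon W\to TW$ and
$z\colon W\to Z$. Morphisms of coalgebras commute with both, and colimits of
coalgebras are formed in $\ca W$. We call a full subcategory $\ca C$ of
coalgebras over $Z$ \emph{closed} if $W\in\ca C$ whenever there is a small family
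of coalgebra morphisms $W_i\to W$, with $W_i\in\ca C$, that is jointly
epimorphic in $\ca W$. A closed subcategory is closed under small colimits.

The following is the usual last step of Freyd's adjoint functor theorem.

\begin{lem}\label{lem:weak}
  A closed subcategory with a weakly terminal object $R$ has a terminal object.
\end{lem}
\begin{proof}
  Let $q\colon R\to R'$ be the joint coequaliser of all endomorphisms of $R$.
  Then $R'$ is weakly terminal. Given $f,g\colon W\to R'$, let
  $q'\colon R'\to R''$ be their coequaliser, and choose $r\colon R''\to R$. We
  have $qrq'q=q$, so $qrq'=1$. Thus $q'$ is a monomorphism and $f=g$.
\end{proof}

\begin{thm}\label{thm:terminal}
  Suppose that $\ca W$ has a generating system $(\ca G,\ca E)$ and that $T$ is
  tame at every member of $\ca G$. Then every closed subcategory $\ca C$ of
  coalgebras over $Z$ has a terminal object.
\end{thm}
\begin{proof}
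  A \emph{label} is a triple $(G,p,\zeta)$, where $G\in\ca G$, $p$ is one of the
  patterns at $G$, and $\zeta\colon G\to Z$. Let $\Theta$ be the set of rooted
  labelled trees, possibly of infinite height, in which the children of a node
  labelled $(G,p,\zeta)$ are indexed by $\El(U_p)$. Such a tree is a partial
  function from finite sequences in a fixed small set to labels, so $\Theta$ is
  small.

  An \emph{unfolding} of $(W,d,z)\in\ca C$ is a choice, for each $x\in\El(W)$, of
  data $p_x,u_x,h_x$ satisfying \eqref{eq:pattern} for $g=dx$. It determines
  trees $\tau(x)\in\Theta$: the root of $\tau(x)$ has label $(G_x,p_x,zx)$, and
  the subtree at the child $y\in\El(U_{p_x})$ is $\tau(u_xy)$. Let
  $(W_j,d_j,z_j)_{j\in J}$ be the large family of all objects of $\ca C$ equipped
  with an unfolding, and let $\Theta_0\subseteq\Theta$ be the set of trees that
  occur. Call a family of morphisms $a_j\colon W_j\to Y$ in $\ca W$
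  \emph{uniform} if $a_ix=a_jx'$ whenever $x\in\El(W_i)$ and $x'\in\El(W_j)$ have
  the same tree.

  There is a universal uniform family. Put $D=\coprod_{t\in\Theta_0}G_t$, where
  $G_t$ is the object in the root label of $t$. For each $j$, push $\gamma_{W_j}$
  out along the morphism $\coprod_xG_x\to D$ induced by $\tau$. This gives a
  morphism $D\to D_j$ in $\ca E$. Let $D\to R$ be the cointersection of all of
  these, and let $r_j\colon W_j\to D_j\to R$ be the composites. A morphism
  $R\to Y$ amounts to morphisms $b_t\colon G_t\to Y$ and $a_j\colon W_j\to Y$
  with $a_jx=b_{\tau(x)}$ for all $x$. Since every $t\in\Theta_0$ occurs, this is
  just a uniform family $(a_j)$.

  The family $(z_j)$ is uniform because $z_jx$ is part of the root label of
  $\tau(x)$. We claim that $(Tr_j\circ d_j)$ is uniform too. Let $x\in\El(W_i)$
  and $x'\in\El(W_j)$ have the same tree. They have the same pattern $p$, and
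  $\tau(u_xy)=\tau(u_{x'}y)$ for every $y\in\El(U_p)$. Hence
  $r_iu_xy=r_ju_{x'}y$ for all $y$, and $r_iu_x=r_ju_{x'}$ because $\gamma_{U_p}$
  is an epimorphism. It follows that
  \[
    Tr_i\circ h_x\circ e_p=T(r_iu_x)=T(r_ju_{x'})=Tr_j\circ h_{x'}\circ e_p .
  \]
  Cancelling $e_p$ and composing with $k_p$ gives
  $Tr_i\circ d_i\circ x=Tr_j\circ d_j\circ x'$, as claimed.

  Consequently $R$ is a coalgebra over $Z$ and each $r_j$ is a coalgebra
  morphism. For each $t\in\Theta_0$ choose an index $j$ at which $t$ occurs. The
  resulting small family of morphisms $r_j$ is jointly epimorphic, since $D\to R$
  is an epimorphism. Therefore $R\in\ca C$. Every object of $\ca C$ has an
  unfolding, so $R$ is weakly terminal and Lemma~\ref{lem:weak} applies.
\end{proof}

\subsection{Presheaves on comodules}

Let $\ca V$ be a braided cosmos, and write $|X_C|=(X,C)\in\ca V^2$. A presheaf
$\Phi$ on $\Comod$ is \emph{local} if, for some $Z=(Z_1,Z_0)$, it is a
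subpresheaf of $\ca V^2(|-|,Z)$ with the following property. Whenever a small
family $f_i\colon X_i\to X$ in $\Comod$ is jointly epimorphic in $\ca V^2$, a
morphism $z\colon|X|\to Z$ lies in $\Phi(X)$ as soon as each $z|f_i|$ lies in
$\Phi(X_i)$.

\begin{lem}\label{lem:local}
  The presheaves $\Meas(M,-,N)$, $\Comod(Y\ot-,Y')$ and $\Comod(-\ot Y,Y')$ are
  local.
\end{lem}
\begin{proof}
  Transposition embeds $\Meas(M,-,N)$ in $\ca V^2(|-|,([M,N],[A,B]))$. Each
  equation in \eqref{eq:meas} compares two morphisms with domain $V\ot C$ or
  $V\ot X$, for a fixed object $V$. Precomposing it with $V\ot f_i$ gives the
  same equation for the restricted pair. Since $V\ot-$ is a left adjoint, it
  preserves jointly epimorphic families, and locality follows. The equations that
  define a comodule morphism $Y\ot X\to Y'$ or $X\ot Y\to Y'$ are treated in the
  same way.
\end{proof}

\begin{lem}\label{lem:closed}
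  Let $T(X,C)=(X\ot C,C\ot C)$. The category of elements of a local presheaf
  $\Phi$ is a closed subcategory of $T$-coalgebras over $(Z_1,Z_0\times I)$.
\end{lem}
\begin{proof}
  Such a coalgebra consists of morphisms $\chi$, $\delta$, $\varepsilon$ and
  $z\colon(X,C)\to Z$, subject to no axioms. The category of elements is the full
  subcategory where the comonoid and comodule axioms hold and $z\in\Phi(X_C)$.
  Each of these axioms equates two morphisms with domain $X$ or $C$ that are
  natural in the coalgebra. It therefore passes from the domains of a jointly
  epimorphic family to the codomain. The condition on $z$ then does so by
  locality.
\end{proof}

\begin{thm}\label{thm:rep}
  If $\ca V$ is a tame braided cosmos, every local presheaf on $\Comod$ is
  representable.
\end{thm}
\begin{proof}
  The objects $(G,0)$ and $(0,G)$, for $G\in\ca G$, form a generating system on
  $\ca V^2$ together with $\ca E\times\ca E$. By Theorem~\ref{thm:terminal} and
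  Lemma~\ref{lem:closed}, it is enough to show that $T$ is tame at these objects.
  Let $((U,U'),e\colon U\ot U'\to K,k)$ range over the patterns of $\ot$ at $G$.

  A morphism $(G,0)\to T(X,C)$ is a morphism $G\to X\ot C$. It is accounted for
  by one of the patterns with object $(U,U')$ and cospan
  \[
    T(U,U')\xrightarrow{(e,1)}(K,U'\ot U')\xleftarrow{(k,!)}(G,0).
  \]

  A morphism $(0,G)\to T(X,C)$ is a morphism $g\colon G\to C\ot C$. Write $g=hk$
  with $he=u\ot u'$. Put $U''=U+U'$, and let $e'\colon U''\ot U''\to K'$ be the
  pushout of $e$ along the tensor product of the two coprojections. If
  $u''\colon U''\to C$ has components $u$ and $u'$, then $h$ and $u''\ot u''$
  induce a morphism $K'\to C\ot C$. So $g$ is accounted for by the pattern with
  object $(0,U'')$, epimorphism $(1,e')$, and second leg given by
  $G\to K\to K'$.
\end{proof}

\begin{cor}\label{cor:rep}
  If $\ca V$ is a tame braided cosmos, every $Q(M,N)$ exists. Moreover, $\Comod$
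  is complete and biclosed, and $\Comod\to\ca V^2$ has a right adjoint.
\end{cor}
\begin{proof}
  Apply the theorem to the presheaves of Lemma~\ref{lem:local}, to the presheaf
  of cones over a small diagram $F$, which is $\ca V^2(|-|,\lim|F|)$ cut down by
  the equations of a comodule morphism, and to $\ca V^2(|-|,Z)$ itself.
\end{proof}

\section{Enrichment of modules in comodules}\label{sec:enrichment}

We now check that, once the comodules $Q(M,N)$ exist, the rest of the theorem
holds in any braided cosmos. The enrichment is the one that \cite[\S6]{HLV2}
obtains from the action of $\Comod$ on $\Mod^{\mathrm{op}}$.

We write composition in diagrammatic order, as $Q(M,N)\ot Q(N,L)\to Q(M,L)$; the
order matters only when $\ca V$ is not symmetric. A \emph{tensor}
$X\triangleright M$ and a \emph{cotensor} $\{Y,N\}$ come with morphisms
$X\to Q(M,X\triangleright M)$ and $Y\to Q(\{Y,N\},N)$, composition with which
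gives bijections
\begin{equation}\label{eq:tensors}
  \Comod(Y,Q(X\triangleright M,N))\cong\Comod(X\ot Y,Q(M,N))
  \cong\Comod(X,Q(M,\{Y,N\})).
\end{equation}
When $\Comod$ is biclosed, these are the usual definitions by the Yoneda lemma.

\begin{prop}\label{prop:formal}
  Let $\ca V$ be a braided cosmos in which every $Q(M_A,N_B)$ exists. Then
  $P(A,B)$ exists and is its underlying comonoid. The comodules $Q(M,N)$ are the
  hom-objects of a tensored and cotensored $\Comod$-category with underlying
  category $\Mod$ and cotensors $[Y,N]$. If $\ca V$ is symmetric, this is a
  symmetric monoidal $\Comod$-category.
\end{prop}
\begin{proof}
  The functor $C\mapsto0_C$ is left adjoint to $\Comod\to\Comon$, and
  $\Meas(M,0_C,N)\cong\Meas(A,C,B)$. This proves the first assertion, which is
  \cite[Lemma~5.4]{HLV2}.

  If $\psi\colon M\ot X\to N$ and $\psi'\colon N\ot Y\to L$ are measurings, so is
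  $\psi'(\psi\ot1)$ by Lemma~\ref{lem:known}, since its transpose is
  $M\to[X,N]\to[X,[Y,L]]\cong[X\ot Y,L]$. This operation is associative and
  unital, and measurings by $I$ are the morphisms of $\Mod$. Applied to the
  universal measurings, it defines a $\Comod$-category with underlying category
  $\Mod$. The same lemma gives $\Meas(M,X\ot Y,N)\cong\Meas(M,X,[Y,N])$, so the
  evaluation measuring exhibits $[Y,N]$ as a cotensor.

  For tensors, we construct a left adjoint $X\triangleright-$ to
  $[X_C,-]\colon\Mod\to\Mod$. The forgetful functor $\Mod\to\ca V^2$ has a left
  adjoint $F$, which sends $(U,V)$ to the free module on $U$ over the monoid
  $\coprod_nV^{\ot n}$. It also creates reflexive coequalisers, because $\ot$
  preserves them in both variables jointly. Thus $\Mod$ has reflexive
  coequalisers, and every module is a reflexive coequaliser of free ones. The
  modules $M$ for which $\Mod(M,[X,-])$ is representable are closed under such
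  coequalisers. They include $F(U,V)$, with representing object
  $F(U\ot X,V\ot C)$. Hence the left adjoint exists. Composition with the
  measuring $M\ot X\to X\triangleright M$ given by its unit is the bijection
  \[
    \Meas(X\triangleright M,Y,N)\cong\Mod(X\triangleright M,[Y,N])
    \cong\Mod(M,[X,[Y,N]])\cong\Meas(M,X\ot Y,N)
  \]
  required in \eqref{eq:tensors}.

  Finally, let $\ca V$ be symmetric. The $\bullet$-product of two universal
  measurings is classified by a morphism
  $Q(M,N)\ot Q(M',N')\to Q(M\ot M',N\ot N')$. Each axiom of a symmetric monoidal
  enriched category equates two morphisms into a hom-object, and hence two
  measurings. The axioms say that $\bullet$ preserves composites and identities,
  and is associative, unital and commutative, all up to the structural
  isomorphisms of $\ca V$. They hold by naturality and coherence of those
  isomorphisms.
\end{proof}

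\begin{thm}\label{thm:main}
  Let $\ca V$ be a tame braided cosmos; for instance, a locally bounded one that
  is $\ca E$-cowellpowered or has $\ca E$-projective generators. Then $\Comod$ is
  biclosed, and $\Mod$ is a tensored and cotensored $\Comod$-category with
  hom-objects $Q(M,N)_{P(A,B)}$ and cotensors $[X,N]_{[C,B]}$. If $\ca V$ is
  symmetric, this enriched category is symmetric monoidal.
\end{thm}
\begin{proof}
  Combine Proposition~\ref{prop:bounded}, Corollary~\ref{cor:rep} and
  Proposition~\ref{prop:formal}.
\end{proof}

\section{Suplattices}\label{sec:sup}

Let $\Sup$ be the cosmos of complete lattices and join-preserving maps
\cite{JoyalTierney}. Its monoids are the unital quantales. We realise $Y\ot Z$ as
the lattice of \emph{bi-ideals}: down-sets of $Y\times Z$ closed under joins in
each variable separately.

This cosmos is not tame. Given $G\neq0$ and a set $S$, consider the morphism
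$G\to\ca P(S)\ot\ca P(S)\cong\ca P(S\times S)$ that sends every non-zero element
to the diagonal. Epimorphisms in $\Sup$ are surjective, so a pattern with object
$(U,U')$ would express the diagonal as a union of at most $|U\times U'|$
rectangles. This fails for large $S$.

We prove the theorem for $\Sup$ by mapping each comodule \emph{into} a quotient
of a coproduct of small ones. The small comodules are cut out by elementary
substructures, a standard device of set-theoretic topology.

\subsection{Small approximations}

Let $H$ be the set of all sets of rank less than some limit ordinal greater than
$\omega$, and let $\fm$ be an elementary substructure of $(H,\in)$. The
suplattices and morphisms that belong to $\fm$ form a symmetric monoidal
subcategory of $\Sup$. For such a suplattice $Y$, let $Y^\fm$ be the suplattice
with generators $[y]$, for $y\in Y\cap\fm$, and relations
\[
  \Bigl[\bigvee U\Bigr]=\bigvee_{u\in U\cap\fm}[u]
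  \qquad(U\subseteq Y,\ U\in\fm).
\]
The relations for two-element sets show that $y\mapsto[y]$ is monotone.

\begin{lem}\label{lem:approx}
  The assignment $Y\mapsto Y^\fm$, with $f^\fm[y]=[fy]$, is a strong symmetric
  monoidal functor from that subcategory to $\Sup$. The isomorphism
  $(Y\ot Z)^\fm\to Y^\fm\ot Z^\fm$ sends $[w]$ to
  \[
    j(w)=\bigvee\{[y]\ot[z]: y,z\in\fm,\ y\ot z\le w\}.
  \]
\end{lem}
\begin{proof}
  For $f,U\in\fm$, elementarity gives $f(U)\cap\fm=f(U\cap\fm)$, so $f^\fm$ is
  well defined. Taking $f=y\ot-$ and $f=-\ot z$, we see that
  $[y]\ot[z]\mapsto[y\ot z]$ defines a morphism
  $Y^\fm\ot Z^\fm\to(Y\ot Z)^\fm$. With the evident isomorphism $I\cong I^\fm$,
  these morphisms satisfy the axioms of a lax symmetric monoidal functor, as one
  checks on generators. It remains to invert them.

  Let $R\subseteq Y\times Z$ belong to $\fm$. We claim that
  \begin{equation}\label{eq:j}
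    j\Bigl(\bigvee_{(a,b)\in R}a\ot b\Bigr)=\bigvee_{(a,b)\in R\cap\fm}[a]\ot[b].
  \end{equation}
  Only the inequality $\le$ needs proof. Let $\bar R$ be the bi-ideal generated
  by $R$. Building it one element at a time, we obtain a well-ordering of
  $\bar R$ in which each member belongs to $R$, or lies below an earlier member,
  or is the join in one variable of a set of earlier members. By elementarity,
  $\fm$ contains such a well-ordering. For a member of $\bar R\cap\fm$, it also
  contains a witness to the relevant alternative. Induction along the
  well-ordering, using the relations of $Y^\fm$ and $Z^\fm$, shows that
  $[y]\ot[z]$ lies below the right-hand side of \eqref{eq:j} for every
  $(y,z)\in\bar R\cap\fm$. This proves the claim.

  Given $U\subseteq Y\ot Z$ in $\fm$, apply \eqref{eq:j} to the set of pairs
  $(a,b)$ with $a\ot b\le u$ for some $u\in U$. If such a pair lies in $\fm$,
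  then $u$ can be chosen in $\fm$. Hence
  $j(\bigvee U)=\bigvee_{u\in U\cap\fm}j(u)$, and $j$ defines a morphism out of
  $(Y\ot Z)^\fm$. Taking $R$ to be a singleton gives $j(y\ot z)=[y]\ot[z]$.
  Finally, the elements $[y\ot z]$ generate $(Y\ot Z)^\fm$, since each $w$ is the
  join of the pure tensors below it. So $j$ is the required inverse.
\end{proof}

\subsection{The enrichment}

\begin{thm}\label{thm:sup}
  For $\ca V=\Sup$, the symmetric monoidal category $\Comod$ is closed, and
  $\Mod$ is a tensored and cotensored symmetric monoidal $\Comod$-category with
  hom-objects $Q(M,N)_{P(A,B)}$.
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:formal}, it suffices to represent each presheaf $\Phi$
  of the form $\Meas(M_A,-,N_B)$, or of the form $\Comod(M_A\ot-,N_B)$ with $M_A$
  and $N_B$ comodules. In both cases an element of $\Phi(X_C)$ is a pair
  $\psi\colon M\ot X\to N$, $\phi\colon A\ot C\to B$ subject to equations that
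  strong symmetric monoidal functors preserve. The category $\ca C$ of elements
  of $\Phi$ is closed, by Lemmas~\ref{lem:local} and~\ref{lem:closed}. We look
  for a weakly terminal object. Let $\lambda$ be an infinite cardinal at least as
  large as the power sets of $A$, $B$, $M$ and $N$.

  Fix $W=(X_C,\psi,\phi)\in\ca C$, and choose $H$ containing $W$, $M_A$ and
  $N_B$. Consider the elementary substructures $\fm$ of $H$ of cardinality at
  most $\lambda$ that contain these data, together with all elements and all
  subsets of $A$, $B$, $M$ and $N$. By the L\"owenheim--Skolem theorem they form
  a directed set under inclusion, with union $H$. For each such $\fm$, the map
  $[y]\mapsto y$ identifies $A^\fm,B^\fm,M^\fm,N^\fm$ with $A,B,M,N$, compatibly
  with their structure morphisms. Lemma~\ref{lem:approx} therefore gives an
  object $W^\fm\in\ca C$, whose two lattices have at most $2^\lambda$ elements.
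  Writing $[x]_\fm$ for the generators, we have
  \begin{equation}\label{eq:Wm}
    \chi[x]_\fm=\bigvee\{[x']_\fm\ot[a]_\fm: x',a\in\fm,\ x'\ot a\le\chi x\},
    \qquad \psi(v\ot[x]_\fm)=\psi(v\ot x),
  \end{equation}
  and similarly for $\delta$, $\phi$ and $\varepsilon$.

  Let $W^\sharp$ be the quotient of $\coprod_\fm W^\fm$ obtained by imposing
  $[x]_\fm\le[x]_\fn$ in both lattices whenever $x\in\fm\subseteq\fn$. In this
  quotient the first expression in \eqref{eq:Wm} increases with $\fm$, and the
  second does not depend on $\fm$. So all the structure morphisms descend, and
  $W^\sharp\in\ca C$ because $\ca C$ is closed.

  Define $\iota\colon W\to W^\sharp$ on both lattices by
  $\iota(x)=\bigvee_{\fm\ni x}[x]_\fm$. This directed join may be computed over
  the substructures that contain any given finite subset of $H$. Hence
  \begin{align*}
    \iota\Bigl(\bigvee U\Bigr)
      &=\bigvee_{\fm\ni U}\ \bigvee_{u\in U\cap\fm}[u]_\fm=\bigvee_{u\in U}\iota(u),\\
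    \chi\iota(x)
      &=\bigvee_{x'\ot a\le\chi x}\ \bigvee_{\fm\ni x,x',a}[x']_\fm\ot[a]_\fm
       =\bigvee_{x'\ot a\le\chi x}\iota(x')\ot\iota(a)=(\iota\ot\iota)\chi x .
  \end{align*}
  The same calculation applies to $\delta$, and $\iota$ commutes with $\psi$,
  $\phi$ and $\varepsilon$ by \eqref{eq:Wm}. Thus $\iota$ is a morphism in
  $\ca C$.

  Let $D$ be the coproduct of representatives of the isomorphism classes of those
  objects of $\ca C$ whose lattices have at most $2^\lambda$ elements. It does
  not depend on $W$. The pushout of $\coprod_\fm W^\fm\to W^\sharp$ along a
  morphism $\coprod_\fm W^\fm\to D$ is a quotient of $D$ that receives a morphism
  from $W$. The quotients of $D$ form a small set, and their coproduct is weakly
  terminal. Lemma~\ref{lem:weak} completes the proof.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

In this section we show that the theorem fails for general cosmoi. Both examples
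use algebras with a large set of operations, in the tradition of Ad\'amek's
non-cocomplete category of algebras~\cite{Adamek} and of the monads without
tensor product in~\cite{BGLS}.

\subsection{Square-zero extensions}

Let $\ca K$ be a complete and cocomplete category, with initial object $0$ and
copowers $S\cdot Y$. In analogy with the square-zero extension of a ring by a
module, we give $\ca V(\ca K)=\Set\times\ca K$ the tensor product
\[
  (S,Y)\ot(S',Y')=(S\times S',\ S'\cdot Y+S\cdot Y'),\qquad I=(1,0).
\]
An iterated tensor product, in any order and with any bracketing, is canonically
isomorphic to $\bigl(\prod_iS_i,\coprod_i(\prod_{j\ne i}S_j)\cdot Y_i\bigr)$.
This provides a symmetric monoidal structure. It is closed, with
\[
  [(S,Y),(S',Y')]=\bigl((S')^S\times\ca K(Y,Y'),\ (Y')^S\bigr),
\]
so $\ca V(\ca K)$ is a cosmos.

\subsection{A variety without measuring comonoids}

For a rational vector space $Y$, let $\Gamma Y=(Y\ot Y)^{**}$ be the double dual
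of its tensor square. An object of $\ca K_1$ is a vector space $Y$ with a linear
map $\sigma\colon\Gamma Y\to Y$ that factors through $\Gamma q$, where
$q\colon Y\to\bar Y$ is the cokernel of $\sigma$. Morphisms are linear maps that
commute with $\sigma$. The zero space is a zero object.

This category is equationally defined. To give $\sigma$ is to give, for each
small set $J$ and each $\omega\in\Gamma(\QQ^{(J)})$, a $J$-ary operation
$y\mapsto\sigma\Gamma(y)\omega$, linearly in $\omega$ and naturally in the vector
space $\QQ^{(J)}$. The factorisation condition is equivalent to the equations
$\sigma\Gamma(f+\sigma g)=\sigma\Gamma(f)$, for all linear maps $f\colon V\to Y$
and $g\colon V\to\Gamma Y$. For their sufficiency, note that a linear section $s$
of $q$ satisfies $sq=1+\sigma g$ for some $g$. Free objects exist: the free
object on a vector space $V$ is $V\oplus\Gamma V$, with
$\sigma=(0,\Gamma\mathrm{pr}_1)$. By \cite{Linton}, $\ca K_1$ is monadic over
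$\Set$, and so complete and cocomplete.

It follows that $\ca V(\ca K_1)$ is monadic over $\Set\times\Set$. With $\ca E$
the surjections, it is $\ca E$-cowellpowered and has two $\ca E$-projective
generators. It satisfies every hypothesis of Proposition~\ref{prop:bounded}
except the boundedness of the generators.

\begin{thm}\label{thm:variety}
  There are monoids $A$ and $B$ in the cosmos $\ca V(\ca K_1)$ for which $P(A,B)$
  does not exist. Consequently $Q(M_A,N_B)$ exists for no modules over them.
\end{thm}
\begin{proof}
  Let $X\in\ca K_1$ be infinite-dimensional, with $\sigma=0$. Let $B=(1,X)$, with
  the codiagonal as multiplication, and let $A=(\mathbb N,0)$ be the free monoid
  on $I$. Then $\Meas(A,C,B)$ is the set of all morphisms $C\to B$. Suppose that
  $P(A,B)=(S,R)$ exists. Comonoid morphisms $I\to(S,R)$ correspond both to
  elements of $S$ and to morphisms $I\to B$, so $S=1$.

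  Thus $R$ is the cofree comonoid on $X$ in $(\ca K_1,+,0)$, with universal
  morphism $\pi\colon R\to X$. A comonoid structure on $R$ in this category is a
  natural monoid structure $*$ on the sets $\ca K_1(R,Y)$, with the zero morphism
  as unit. For $a,b\colon R\to\bar Y$, the projections of $\bar Y\times\bar Y$
  show that $(a,0)*(0,b)=(a,b)$. Composing with addition gives $a*b=a+b$. Hence
  \begin{equation}\label{eq:additive}
    q(f*g)=qf+qg\qquad\text{for all }f,g\colon R\to Y.
  \end{equation}

  Fix $\omega\in\Gamma R$ and $x\in X$, and put
  $\beta(f,g)=\sigma((f\ot g)^{**}\omega)\in Y$. This depends only on $qf$ and
  $qg$, and does so bilinearly. By \eqref{eq:additive}, the formula
  \[
    (f,y)*(g,y')=(f*g,\ y+y'+\beta(f,g))
  \]
  defines a natural monoid structure on $\ca K_1(R,Y)\times Y$. So $R+F$ is a
  comonoid, where $F$ is free on one generator, and the coprojection of $R$ is a
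  comonoid morphism. The morphism $(\pi,x)\colon R+F\to X$ lifts to a comonoid
  morphism $R+F\to R$, which is the identity on $R$ by uniqueness. The image
  $s\in R$ of the generator then satisfies
  \begin{equation}\label{eq:s}
    \pi(s)=x,\qquad (f*g)(s)=f(s)+g(s)+\sigma((f\ot g)^{**}\omega).
  \end{equation}
  In particular $\pi$ is surjective. As it factors through $\bar R$, this space
  is infinite-dimensional.

  Now let $Z=R\oplus R\oplus\Gamma\bar R$. Write $i_1,i_2$ and $p_1,p_2$ for the
  first two injections and projections, and set
  \[
    \sigma_Z=\bigl(\sigma\Gamma p_1,\ \sigma\Gamma p_2,\
    (qp_1\ot qp_2-qp_2\ot qp_1)^{**}\bigr).
  \]
  This factors through $\Gamma(qp_1,qp_2)$, and $(qp_1,qp_2)$ vanishes on its
  image, so $Z\in\ca K_1$. The four maps $i_1,i_2,p_1,p_2$ are morphisms. By the
  unit laws, $h=i_1*i_2$ has the form $h(r)=(r,r,\partial r)$ for a linear map
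  $\partial\colon R\to\Gamma\bar R$. Since $h$ is a morphism,
  \[
    \partial\sigma=(q\ot q-q\ot q)^{**}=0,
  \]
  and $\partial$ factors through $\bar R$. On the other hand, \eqref{eq:s} gives
  $\partial s=(\Gamma q)\omega$. Here $\omega$ is arbitrary, and $\Gamma q$ is
  surjective because $q$ has a linear section. We obtain a linear surjection
  $\bar R\to(\bar R\ot\bar R)^{**}$. This is impossible, since the dual of an
  infinite-dimensional space has strictly larger dimension.

  The last assertion follows because the underlying comonoid of any $Q(M_A,N_B)$
  is $P(A,B)$, as in the proof of Proposition~\ref{prop:formal}.
\end{proof}

\subsection{Measuring comonoids without measuring comodules}

A \emph{rectangular band} is a set with an associative and idempotent operation
satisfying $u*v*w=u*w$. Equivalently, the operation is idempotent and
$(u*v)*(u'*v')=u*v'$. An object of $\ca K_2$ is a small set $Y$ with an
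increasing family of subsets $Y_\alpha$, indexed by all ordinals, and a
rectangular band structure $*_\alpha$ on each $Y_\alpha$, such that
\begin{equation}\label{eq:bands}
  u*_\beta v=u*_\gamma v
  \qquad\text{whenever }u,v\in Y_\alpha\text{ and }\alpha<\beta,\gamma .
\end{equation}
The subsets need not exhaust $Y$. Morphisms preserve the subsets and the
operations. A \emph{subalgebra} is a subset $Y'$ such that each
$Y'_\alpha=Y'\cap Y_\alpha$ is closed under $*_\alpha$.

\begin{lem}
  The category $\ca K_2$ is complete and cocomplete, and the cosmos
  $\ca V(\ca K_2)$ is locally bounded.
\end{lem}
\begin{proof}
  Limits are formed as in $\Set$. There is a proper factorisation system in which
  $\ca M$ consists of the embeddings of subalgebras, and $\ca E$ of the morphisms
  whose image generates the codomain. By \eqref{eq:bands}, an ordered pair of
  elements has at most two different products. A small subset therefore generates
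  a small subalgebra, even inside the product of a large family of objects.

  Given a small diagram, or any family in $\ca E$ with a common domain, form the
  product of the vertices of all its cocones. The images of the objects of the
  diagram generate a small subalgebra of this product; in the second case the
  image of the common domain already generates it. This subalgebra is the
  colimit.

  The one-point object $G$ with all $G_\alpha$ empty represents the underlying
  set functor. It is $\aleph_0$-bounded, because directed unions of subalgebras
  are subalgebras. In $\ca V(\ca K_2)$, take the generators $(1,\emptyset)$ and
  $(\emptyset,G)$, and the pairs consisting of a surjection and a member of
  $\ca E$. These pairs are stable under tensoring, since $\ca E$ contains the
  split epimorphisms and is closed under coproducts.
\end{proof}

\begin{thm}\label{thm:bands}
  In the locally bounded cosmos $\ca V(\ca K_2)$, all cofree comonoids and all
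  universal measuring comonoids exist. There are modules $M$ and $N$ for which
  $Q(M,N)$ does not exist.
\end{thm}
\begin{proof}
  Write $\ca V=\ca V(\ca K_2)$. A counit $(S,Y)\to(1,\emptyset)$ forces
  $Y=\emptyset$. So the comonoids are the copowers $S\cdot I$, and
  $\Comon\simeq\Set$. The cofree comonoid on $V$ is $\ca V(I,V)\cdot I$, and
  $P(A,B)=\Mon(A,B)\cdot I$.

  Let $L\in\ca K_2$ be the set $\mathbb Z/2$, with $L_\alpha=L$ and
  $u*_\alpha v=u$ for all $\alpha$. Let $e$ be its automorphism $u\mapsto u+1$.
  Take $A=B=(\mathbb Z/2,\emptyset)$, the trivial module $M=I$, and $N=(1,L)$
  with the action given by $e$. Then $P(A,B)=2\cdot I$, its two points being the
  trivial and the identity endomorphisms of $\mathbb Z/2$.

  The $\ca K_2$-component of a comodule over $2\cdot I$ is an object $R$ with a
  coaction $R\to R+R$. This is the same as a natural rectangular band structure
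  $*$ on the sets $\ca K_2(R,Y)$. On this component, a measuring from $M$ to $N$
  over the universal measuring of $P(A,B)$ is, by \eqref{eq:meas}, a morphism
  $\psi\colon R\to L$ with
  \begin{equation}\label{eq:psi}
    \psi*e\psi=\psi .
  \end{equation}
  Suppose that $Q(M,N)$ exists. It lies over $P(A,B)$; let $(R,*,\psi)$ be its
  $\ca K_2$-component.

  For each $\alpha$, the functor $Y\mapsto(Y_\alpha,*_\alpha)$ is represented by
  a one-point object, which is thereby a comodule. The element $0\in L_\alpha$
  defines a morphism from it to $L$ satisfying \eqref{eq:psi}. The universal
  property gives an element $s_\alpha\in R_\alpha$ such that
  \begin{equation}\label{eq:salpha}
    (f*g)(s_\alpha)=f(s_\alpha)*_\alpha g(s_\alpha)
    \qquad\text{for all }f,g\colon R\to Y .
  \end{equation}
  As $R$ is small, we can fix $\alpha$ with $R_\alpha=R_\beta$ for some
  $\beta<\alpha$. Put $s=s_\alpha$ and $E=\{w\in R_\alpha:w*_\alpha s=w\}$. Let
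  $\nu$ be the least ordinal for which $E$ meets $R_\nu$. Since $s\in E$, we have
  $\nu<\alpha$. We claim that
  \begin{equation}\label{eq:low}
    u*_\nu v\notin E\qquad\text{if }u,v\in R_\xi\text{ and }\xi<\nu .
  \end{equation}
  Indeed, $w=u*_\nu v$ equals $u*_\alpha v$ by \eqref{eq:bands}. If $w\in E$,
  then $v*_\alpha s=v*_\alpha w*_\alpha s=v*_\alpha w=v$. So $v\in E$, contrary
  to the choice of $\nu$.

  We now build a test object on the set $Z=R\times\{0,1\}\times\{0,1,2\}$. For
  $u,v\in R_\xi$ put $(u,a,b)\circ_\xi(v,a',b')=(u*_\xi v,a,b')$. Let $\rho$ be
  the involution of $Z$ that exchanges $(w,0,1)$ and $(w,0,2)$ for each $w\in E$
  and fixes everything else. Define
  \[
    Z_\xi=
    \begin{cases}
      R_\xi\times\{0,1\}\times\{0,1\}&\text{if }\xi<\nu,\\
      \rho\bigl(R_\nu\times\{0,1\}\times\{0,1\}\bigr)&\text{if }\xi=\nu,\\
      R_\xi\times\{0,1\}\times\{0,1,2\}&\text{if }\xi>\nu.
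    \end{cases}
  \]
  Let $*_\xi$ be $\circ_\xi$ for $\xi\neq\nu$, and let
  $z*_\nu z'=\rho(\rho z\circ_\nu\rho z')$. Each of these is a rectangular band.
  For $\xi<\nu$, the involution fixes $Z_\xi$ pointwise, and $*_\nu$ agrees with
  $\circ_\nu$ on $Z_\xi$ by \eqref{eq:low}. Hence the subsets increase and
  \eqref{eq:bands} holds, so $Z\in\ca K_2$.

  The maps $i_0(u)=(u,0,0)$ and $i_1(u)=(u,1,1)$ are morphisms $R\to Z$, because
  $\rho$ fixes their images. The first projection $Z\to R$ and the map
  $p\colon Z\to L$ given by $p(u,a,b)=\psi(u)+a$ are morphisms, because $\rho$
  changes only the last coordinate. Let $h=i_0*i_1$. Its first coordinate is
  $1_R*1_R=1_R$, and $ph=\psi*e\psi=\psi$. So $h(u)$ has the form $(u,0,b)$ for
  every $u$. By \eqref{eq:salpha}, $h(s)=(s,0,1)$. For $w\in E\cap R_\nu$ we
  conclude that
  \[
    h(w)=h(w*_\alpha s)=h(w)*_\alpha h(s)=(w,0,1).
  \]
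  This element does not belong to $Z_\nu$, although $h$ is a morphism and
  $w\in R_\nu$. The contradiction shows that $Q(M,N)$ does not exist.
\end{proof}

\end{document}
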